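\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pparagraph}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\robust}{\textnormal{\textsf{ROBUST}}}
\newcommand{\crew}{\textnormal{\textsf{CREW}}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Optimal lower bounds for parallel machines\\ with unresolved write conflicts}
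\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagerup and Radzik (SPAA 90) introduced the $\robust$ PRAM, in which simultaneous writes to a memory cell are permitted but may leave any value there. Fich, Impagliazzo, Kapron, King, and Kuty{\l}owski (STACS 93, JCSS 96) asked whether this machine can compute functions faster than the exclusive-write ($\crew$) PRAM. For the OR of $n$ bits with unrestricted word size, they proved a lower bound of $\Omega(\sqrt{\log n})$ steps under a limit on the number of processors.

We answer their question for all total Boolean functions, with no limit on processors, memory, or word size.
\begin{itemize}
\item[$\circ$] \textsl{Without error}, conflicts give no asymptotic speedup. Deterministic and zero-error $\robust$ PRAMs compute $f$ in time $\Theta(\log\deg f)$, as $\crew$ PRAMs do. For OR, the two deterministic models need exactly the same number of steps, about $0.72\log_2 n$.
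\item[$\circ$] \textsl{With bounded error}, every function that depends on $n$ variables requires $\Omega(\log^* n)$ steps. This is optimal for OR.
\end{itemize}
Fich et al.\ showed that no conflict rule fixed in advance can yield even a superconstant lower bound for OR in this generality. Our deterministic bound instead averages over all resolutions of the conflicts with weights that may be negative. Our bounded-error bound builds a consistent family of executions from random perturbations of the input at many scales.
\end{abstract}

\section{Introduction}

The speed of a shared-memory parallel computer depends heavily on what happens when two processors write to one cell at the same time. The standard setting for studying this is the \textsl{parallel random access machine} (PRAM). Its processors run in lockstep, and in each step each of them reads a cell, computes, and may write a cell.

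If simultaneous writes are forbidden, as in the $\crew$ PRAM, then the OR of $n$ bits takes logarithmic time~\cite{CDR86}. If one of the competing writes is guaranteed to succeed, it takes a single step. A third possibility is that the hardware neither forbids conflicts nor resolves them: the computation goes on, and the cell holds an unpredictable value. This is the $\robust$ PRAM of Hagerup and Radzik~\cite{HR90}. An algorithm for it must be correct whatever values the conflicts leave behind.

\pparagraph{Our contributions.} We show that a deterministic or zero-error $\robust$ PRAM is never more than a constant factor faster than a $\crew$ PRAM on a total Boolean function. We determine the deterministic complexity of OR exactly, and its bounded-error complexity up to a constant factor.

\subsection{Background and motivation}

\noindent{\bf Exclusive writes and the polynomial method.} Let $F_0=0$, $F_1=1$, $F_2=1,\dots$ be the Fibonacci numbers, and put
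\[ \varphi(d)=\min\{t\ge 0 : F_{2t+1}\ge d\}\approx 0.72\log_2 d. \]
Cook, Dwork, and Reischuk~\cite{CDR86} computed $\OR_n$ in $\varphi(n)$ steps with exclusive writes, and proved an $\Omega(\log n)$ lower bound. Nisan~\cite{Nis91} showed that the $\crew$ time of every total function $f$ is $\Theta(\log D(f))$, where $D(f)$ is its decision tree depth. Dietzfelbinger, Kuty{\l}owski, and Reischuk~\cite{DKR94} obtained the exact bound for OR by tracking the degrees of the polynomials that indicate processor states and cell contents. Write $\deg(f)$ for the degree of the real multilinear polynomial representing $f$.

\begin{theorem*}[The degree bound of \cite{DKR94}]
A $\crew$ PRAM computing $f:\zo^n\to\zo$ takes at least $\varphi(\deg f)$ steps.
\end{theorem*}

Exclusive writing is essential to that proof. It makes the events ``processor $p$ writes to cell $c$'' disjoint, so that the indicator of their union is a sum.

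\pparagraph{The power of unresolved conflicts.} An unpredictable value need not be useless. A processor can attach its name to what it writes, and a reader can then check the value with its supposed author. An algorithm can also try many writing patterns at once, in the hope that one of them has a single writer. Fich, Impagliazzo, Kapron, King, and Kuty{\l}owski raised the resulting question.

\begin{question}[\cite{FIKKK96}]\label{q:main}
Can the $\robust$ PRAM compute functions faster than the $\crew$ PRAM?
\end{question}

They proved lower bounds in terms of degree over finite fields. These bounds weaken as the word size or the number of processors grows. To our knowledge they have remained the best available.

\begin{theorem*}[The lower bounds of \cite{FIKKK96} for OR]
A deterministic $\robust$ PRAM with one-bit cells needs $\varphi(n)$ steps to compute $\OR_n$. With cells of unbounded size and $2^{2^{O(\sqrt{\log n})}}$ processors, it needs $\Omega(\sqrt{\log n})$ steps.
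\end{theorem*}

The same paper shows that zero-error randomization does not beat the deterministic complexity of OR, and that OR can be computed in almost constant time if a small error probability is allowed.

\pparagraph{The fixed-adversary barrier.} The proofs in~\cite{FIKKK96} choose a convenient rule for resolving conflicts and then bound every algorithm that works under that rule. The authors also showed the limit of this approach: under \textsl{any} fixed rule, a machine with $n$-bit cells can compute $\OR_n$ in constant time. A general lower bound must therefore use the correctness of one algorithm under many rules.

\subsection{This work}

Our first theorem extends the bound of~\cite{DKR94} to the $\robust$ PRAM with no loss. Like all our lower bounds, it holds for any number of processors, any amount of memory, and any word size.

\begin{theorem}[Exact deterministic bound]\label{thm:det}
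A deterministic $\robust$ PRAM computing $f:\zo^n\to\zo$ takes at least $\varphi(\deg f)$ steps. In particular, the complexity of $\OR_n$ is exactly $\varphi(n)$.
\end{theorem}

This gives a negative answer to Question~\ref{q:main} for total Boolean functions, up to constant factors. The answer is unchanged if the machine may toss coins but may never err.

\begin{theorem}[No speedup without error]\label{thm:zero}
For every $f:\zo^n\to\zo$ with $\deg(f)\ge2$, the $\crew$ time, the deterministic $\robust$ time, and the zero-error expected $\robust$ time of $f$ are all $\Theta(\log\deg f)$.
\end{theorem}

With bounded error, conflicts do help. We show that they never lead to constant time. We know of no earlier superconstant lower bound for OR in this setting.

\begin{theorem}[Optimal bounded-error bound]\label{thm:rand}
If $f:\zo^n\to\zo$ depends on all its variables, then a randomized $\robust$ PRAM computing $f$ with error $1/3$ takes $\Omega(\log^* n)$ steps. The bounded-error complexity of $\OR_n$ is $\Theta(\log^* n)$.
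\end{theorem}

\subsubsection{Extensions and implications}

In Theorem~\ref{thm:rand} the adversary who resolves conflicts sees past coin tosses but not future ones. If it is \textsl{prescient}, meaning that it sees all coins in advance, the complexity of OR changes.

\begin{theorem}[Prescient adversaries]\label{thm:prescient}
Against a prescient adversary, the complexity of computing $\OR_n$ with error $1/3$ on a $\robust$ PRAM is $\Theta(\log\log n)$.
\end{theorem}

Our method also applies to cells that can absorb up to $k$ simultaneous writes, for instance by storing all of them. Degree bounds for bounded-capacity models of massively parallel computation assume that the capacity is never exceeded~\cite{RVW18,CMT20}. In a \textsl{capacity-$k$ PRAM} we allow a cell to overflow, in which case the adversary delivers at most $k$ of the writes and drops the rest.

\begin{theorem}[Overflowing cells]\label{thm:capacity}
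A deterministic capacity-$k$ PRAM computing a nonconstant $f:\zo^n\to\zo$ takes at least $\log_{k+2}\deg(f)$ steps.
\end{theorem}

For cells that store the writes delivered to them and $k\ge2$, a $k$-ary tree shows that this is tight for OR up to a constant factor.

\subsubsection{Our approach and techniques}

\begin{itemize}
\item[$\circ$] \textsl{Signed adversaries.} Suppose that $m$ processors write to a cell. Give weight $1$ to the success of each write, and weight $1-m$ to the survival of the old value. For $m\le1$ this describes the true behavior of the cell. For $m\ge2$ it is a combination of legal outcomes with total weight $1$. Every execution of a correct algorithm outputs $f(x)$, so the weighted average of the outputs is $f(x)$, even though some weights are negative. The weights are linear in the indicators of the individual writes, so the average has low degree. No single conflict rule needs to have low degree, and this is how we avoid the barrier of~\cite{FIKKK96}.

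\item[$\circ$] \textsl{Stable families of executions.} Negative weights can magnify a small error probability, so Theorem~\ref{thm:rand} needs an actual adversary. We build executions indexed by sets of random perturbations of the input, such that one more perturbation is unlikely to change any given cell. The main danger is that a cell with no writer acquires exactly one. We show that this is unlikely for a batch of perturbations whose size is a random power of two. Small batches tend to create no writer, large batches create a conflict, and few sizes lie in between. Batches then serve as the perturbations for the next step.
\end{itemize}

Our degree bookkeeping follows~\cite{DKR94}. A result in a similar spirit to our first method is due to Miloschewsky, Podder, and Rudolph~\cite{MPR26}. They give an $\mathsf{SPP}$ representation of the unambiguous hierarchy of~\cite{HS15}, in which queries outside the promise get arbitrary answers. Choosing a density at a random scale is familiar from lower bounds on probabilistic degree~\cite{MNV16,HS19}. Randomized adversaries were used by MacKenzie~\cite{Mac92} to prove an $\Omega(\log^* n)$ bound for load balancing.

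We do not determine the bounded-error complexity of every function. In particular, we leave the following open.

\begin{conjecture}
A randomized $\robust$ PRAM computing the parity of $n$ bits with error $1/3$ takes $\Omega(\log n)$ steps, however many processors it has.
\end{conjecture}

\section{The $\robust$ PRAM model}

A machine has a set $P$ of processors, a set $C\supseteq\{1,\dots,n\}$ of cells, a set of processor states, and a set $V\supseteq\zo$ of values. These sets are finite but otherwise unrestricted.\footnote{Infinite sets of cells, states, and values make no difference. Once the coins are fixed, each of our proofs uses only finitely many executions.} A \emph{configuration} $z$ gives a state $z_p$ to each processor and a value $z_c$ to each cell. On input $x$, cell $i\le n$ initially holds $x_i$, the other cells hold $0$, and the processors are in fixed states.

Each step has two phases. In the \emph{read phase}, each processor reads a cell determined by its state, and moves to a state determined by its old state and the value read. In the \emph{write phase}, its new state determines whether it writes, and if so the cell and the value. All these dependencies are arbitrary functions, which may vary with the processor and the step.

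A cell with no writer keeps its value, and a cell with one writer takes the written value. A cell with two or more writers has a \emph{conflict} and may take any value in $V$, even if the writers agree. All later readers see that same value until the cell is written again. An \emph{execution} is a sequence of configurations that obeys these rules. The machine \emph{computes $f$ in $T$ steps} if, for every $x$, every execution on $x$ has $f(x)$ in cell $1$ after step $T$.

\pparagraph{Tame executions.} An outcome of a conflict is \emph{tame} if it is the old value of the cell or one of the values being written. An execution is tame if all its conflicts have tame outcomes. The lower bounds in Theorems~\ref{thm:det}, \ref{thm:rand}, and~\ref{thm:prescient} use only tame executions. They therefore hold even for hardware that guarantees tame outcomes.

\begin{remark}[Both kinds of tame outcome are needed]
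If some write always succeeds, OR takes one step. If the old value always survives, as in the \textsf{TOLERANT} model~\cite{GR90}, OR takes two. A distinguished processor writes $1$ to an empty cell, as does each processor that has read a $1$. The cell then holds $1$ exactly when the input is $0^n$.
\end{remark}

\noindent{\bf Randomized machines.} Before step $t$, a fresh finite random string $\rho_t$ is drawn. The functions used in step $t$ may depend on $\rho_1,\dots,\rho_t$. This covers both private and shared coins, and fixing the coins gives a deterministic machine. An \emph{online adversary} resolves the conflicts of step $t$ as a function of the input and $\rho_1,\dots,\rho_t$. A $T$-step machine computes $f$ \emph{with error $\varepsilon$} if, for every $x$ and every online adversary, it outputs $f(x)$ with probability at least $1-\varepsilon$. The choices of a prescient adversary may depend on all the coins.

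A \emph{zero-error} machine announces its answer when one of two special symbols, standing for $0$ and $1$, first appears in cell $1$. No execution may announce a wrong answer, whatever the coins. Its cost is the expected time of the announcement, for the worst input and online adversary.

We write $x^B$ for $x$ with the bits in $B$ flipped. The \emph{sensitivity} $s(f)$ is the maximum over $x$ of the number of indices $i$ with $f(x^{\{i\}})\ne f(x)$. Logarithms are binary unless another base is shown.

\section{The Polynomial Method with Signed Adversaries}

In this section we assign real weights to executions. We show that if the weights have a simple form at each cell, then the total weight of each output is a low-degree polynomial in the input.

\subsection{Signed Adversaries and Weighted Degree}

\begin{definition}[Signed adversary]
Fix a deterministic machine. A \emph{signed adversary} gives a real weight $\kappa_{t,c}(z,v)$ for each step $t$, cell $c$, configuration $z$, and value $v$. We require that
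\[ \sum_{v\in V}\kappa_{t,c}(z,v)=1, \]
and that $\kappa_{t,c}(z,v)=0$ unless $c$ may take the value $v$ when the write phase of step $t$ starts from $z$. The \emph{weight} of a $T$-step execution is
\[ \prod_{t=1}^T\prod_{c\in C}\kappa_{t,c}\bigl(z^{(t)},v_{t,c}\bigr), \]
where $z^{(t)}$ is its configuration after the read phase of step $t$, and $v_{t,c}$ is the value of $c$ after step $t$. We let $Q_v(x)$ be the total weight of the $T$-step executions on $x$ that end with $v$ in cell $1$.
\end{definition}

Summing over the outcomes of step $T$, then those of step $T-1$, and so on, gives the following.

\begin{fact}\label{fact:mass}
On each input, the weights of the $T$-step executions sum to $1$.
\end{fact}

\begin{definition}[Weighted degree]
Let $a,b\ge0$. A real function of a configuration has \emph{$(a,b)$-degree at most $d$} if it is a sum of terms, each of which depends only on some $i$ processors and some $j$ cells with $ia+jb\le d$.
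\end{definition}

The $(a,b)$-degree of a product is at most the sum of the $(a,b)$-degrees of its factors. Also, a function of $(a,b)$-degree at most $d$ is a linear combination of monomials
\begin{equation}\label{eq:monomial}
\prod_{p\in I}\ind{z_p=s_p}\prod_{c\in J}\ind{z_c=v_c},
\qquad I\subseteq P,\quad J\subseteq C,\quad a|I|+b|J|\le d.
\end{equation}
It will be important that each cell occurs at most once in such a monomial.

\subsection{Fast Algorithms Give Low-Degree Polynomials}

\begin{theorem}\label{thm:degree}
Let $a_0=0$ and $b_0=1$, let $b_1,\dots,b_T\ge0$, and put $a_t=a_{t-1}+b_{t-1}$. Suppose that every function $z\mapsto\kappa_{t,c}(z,v)$ has $(a_t,b_{t-1})$-degree at most $b_t$. Then $\deg(Q_v)\le b_T$ for every value $v$.
\end{theorem}

\begin{proof}
Let $R_t(z)$ be the result of applying the read phase of step $t$ to $z$. For $y\in V^C$, let $z[y]$ be $z$ with its cell contents replaced by $y$. Put $G_T(z)=\ind{z_1=v}$, where $z_1$ is the value of cell $1$. For $t=T,\dots,1$ define
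\[ H_t(z)=\sum_{y\in V^C}G_t(z[y])\prod_{c\in C}\kappa_{t,c}(z,y_c),
\qquad G_{t-1}(z)=H_t(R_t(z)). \]
Then $Q_v(x)$ is the value of $G_0$ at the initial configuration for $x$. We prove by downward induction that $G_t$ has $(a_t,b_t)$-degree at most $b_T$. This is clear for $t=T$.

\medskip\noindent\textsl{The write phase.} Expand $G_t$ into monomials~\eqref{eq:monomial} with $a_t|I|+b_t|J|\le b_T$. The weights at each cell outside $J$ sum to $1$, so one such monomial contributes
\[ \prod_{p\in I}\ind{z_p=s_p}\prod_{c\in J}\kappa_{t,c}(z,v_c) \]
to $H_t(z)$. By hypothesis, this has $(a_t,b_{t-1})$-degree at most $a_t|I|+b_t|J|$. Hence $H_t$ has $(a_t,b_{t-1})$-degree at most $b_T$.

\medskip\noindent\textsl{The read phase.} Fix a processor $p$. Let $r(s')$ be the cell that it reads from state $s'$ in step $t$, and let $\delta(s',u)$ be its next state on reading $u$. Then
\[ \ind{R_t(z)_p=s}=\sum_{(s',u):\,\delta(s',u)=s}\ind{z_p=s'}\,\ind{z_{r(s')}=u}, \]
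which has $(a_{t-1},b_{t-1})$-degree at most $a_{t-1}+b_{t-1}=a_t$. Reading does not alter the cells. So a monomial of $H_t$, composed with $R_t$, has $(a_{t-1},b_{t-1})$-degree at most $a_t|I|+b_{t-1}|J|\le b_T$. This completes the induction.

\medskip
Thus $G_0$ has $(0,1)$-degree at most $b_T$. The initial states do not depend on $x$, and each initial cell depends on at most one bit of $x$. Therefore $Q_v$ is a sum of functions of at most $b_T$ input bits each.
\end{proof}

\section{Deterministic and Zero-Error Lower Bounds via Polynomial Degree}

We apply Theorem~\ref{thm:degree} to three signed adversaries, proving Theorems~\ref{thm:det}, \ref{thm:zero}, and~\ref{thm:capacity} in turn. For a fixed step $t$ and cell $c$, let $w_p(z)\in\zo$ indicate that $p$ writes to $c$ from configuration $z$. Let $v_p(z)$ be the value it writes, or $0$ if it does not write. Both depend only on $z_p$.

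\subsection{The Exact Deterministic Bound}

\begin{lemma}\label{lem:basic}
For every deterministic $T$-step $\robust$ PRAM there is a real polynomial $Q$ of degree at most $F_{2T+1}$ with the following property. If all tame executions on an input $x$ output the same bit, then $Q(x)$ equals that bit.
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:kappa}
\kappa_{t,c}(z,v)=\ind{z_c=v}+\sum_{p\in P}w_p(z)\bigl(\ind{v_p(z)=v}-\ind{z_c=v}\bigr).
\end{equation}
These weights sum to $1$ over $v$. With no writer they are concentrated on the old value, and with one writer on the written value. In a conflict they vanish outside the tame outcomes. So~\eqref{eq:kappa} is a signed adversary under which only tame executions have nonzero weight. By Fact~\ref{fact:mass}, $Q=Q_1$ has the stated property.

Each term of~\eqref{eq:kappa} depends on one cell and at most one processor. We may therefore apply Theorem~\ref{thm:degree} with $b_t=a_t+b_{t-1}$. Together with $a_t=a_{t-1}+b_{t-1}$, this gives $a_t=F_{2t}$ and $b_t=F_{2t+1}$.
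\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
If the machine computes $f$, then the polynomial of Lemma~\ref{lem:basic} agrees with $f$ on $\zo^n$. Hence $\deg(f)\le F_{2T+1}$. Since $\deg(\OR_n)=n$, computing $\OR_n$ takes at least $\varphi(n)$ steps.

We recall the matching algorithm of~\cite{CDR86}. Treat bits beyond $x_n$ as $0$. After step $t$, processor $i$ knows the OR of the $F_{2t}$ bits starting at $x_i$, and cell $i$ holds the OR of the $F_{2t+1}$ bits starting at $x_i$. In step $t+1$, processor $i$ reads cell $i+F_{2t}$. If it has now seen a $1$ and $i>F_{2t+1}$, it writes $1$ to cell $i-F_{2t+1}$. This preserves the invariant and causes no conflicts.
\end{proof}

\subsection{Zero-Error Algorithms}

For zero-error machines we prove more than a bound on expected time: on some input, \emph{every} execution is slow. The idea is to adjust~\eqref{eq:kappa} so that it reproduces one chosen execution.

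\begin{lemma}\label{lem:centered}
Suppose that a zero-error machine for $f$ has an execution on input $x^*$ that announces its answer at step $T$, for some choice of coins. Then there is a polynomial $Q$ of degree at most $3^T$ such that $Q(x^*)=1$, and $Q(x)=0$ whenever $f(x)\ne f(x^*)$.
\end{lemma}

\begin{proof}
Fix these coins and call the execution $E$. Let $\kappa$ be as in~\eqref{eq:kappa}. If $E$ has no conflict at cell $c$ in step $t$, put $\kappa'_{t,c}=\kappa_{t,c}$. Otherwise let $p,q$ be two of the writers, let $g$ be the outcome in $E$, and let $z^*$ be the configuration of $E$ before that write phase. Put
\[ \kappa'_{t,c}(z,v)=\kappa_{t,c}(z,v)+w_p(z)\,w_q(z)\bigl(\ind{g=v}-\kappa_{t,c}(z^*,v)\bigr). \]
The added term sums to $0$ over $v$. It vanishes unless both $p$ and $q$ write to $c$, and in that case every value is a legal outcome. So $\kappa'$ is a signed adversary. Moreover $\kappa'_{t,c}(z^*,v)=\ind{g=v}$. By induction on the steps, $E$ is the only execution on $x^*$ with nonzero weight, and its weight is $1$.

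Let $Q=Q_v$, where $v$ is the symbol announcing $f(x^*)$. Then $Q(x^*)=1$. We may assume that the first announcement is never overwritten.\footnote{To be precise, we weight the event that the first announcement is $v$. If the machine can overwrite it, add a processor that reads cell $1$ at every step and copies the first announcement it sees to a new cell that only it writes. Use the new cell as the output cell. This delays the announcement by one step, so for such machines $T$ should be read as $T+1$ in this subsection.} If $f(x)\ne f(x^*)$, then no execution on $x$ ends with $v$ in the output cell, so $Q(x)=0$.

The added term depends only on two processors, and $a_t\ge b_{t-1}$. So Theorem~\ref{thm:degree} applies with $b_t=2a_t$. This gives $a_t=3^{t-1}$ and $b_t=2\cdot3^{t-1}$ for $t\ge1$.
\end{proof}

For $f=\OR_n$ and $x^*=0^n$, this polynomial must be $\prod_i(1-x_i)$. Thus every execution on $0^n$ takes at least $\log_3 n-1$ steps. For general $f$ we use the \emph{nondeterministic degree} $\ndeg(f)$, the least degree of a real polynomial that is nonzero exactly on $f^{-1}(1)$.

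\begin{fact}\label{fact:known}
The following hold for every $f:\zo^n\to\zo$.
\begin{itemize}
\item[$\circ$] $D(f)\le16\max\{\ndeg(f),\ndeg(\neg f)\}^4$ \textnormal{(Kothari, Kovacs-Deak, Wang, and Yang~\cite{KKWY26})}.
\item[$\circ$] $\deg(f)\le D(f)\le2\deg(f)^3$ \textnormal{(the upper bound is due to Midrij\=anis~\cite{Mid04})}.
\item[$\circ$] A $\crew$ PRAM can compute $f$ in $O(\log(2+D(f)))$ steps \textnormal{(Nisan~\cite{Nis91})}.
\end{itemize}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By Fact~\ref{fact:known}, the $\crew$ time is $O(\log\deg f)$. A $\crew$ algorithm is also a deterministic $\robust$ algorithm, and with one more step it is a zero-error algorithm. Theorem~\ref{thm:det} gives the lower bound for both deterministic models.

Now take a zero-error machine with expected time at most $T$. Every input $x$ has an execution that announces within $T$ steps. Let $Q^{(x)}$ be the polynomial that Lemma~\ref{lem:centered} gives for it, of degree at most $3^{T+1}$. Every combination $\sum_{x\in f^{-1}(1)}\lambda_xQ^{(x)}$ vanishes on $f^{-1}(0)$. At each point of $f^{-1}(1)$, its value is a nonzero linear form in $\lambda$. Choosing $\lambda$ outside finitely many hyperplanes gives $\ndeg(f)\le3^{T+1}$, and the same argument applies to $\neg f$. Hence
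\[ \deg(f)\le D(f)\le16\cdot81^{T+1}. \]
An announcement takes at least one step, so $T=\Omega(\log\deg f)$.
\end{proof}

\subsection{Cells of Bounded Capacity}

Formally, a capacity-$k$ PRAM comes with an arbitrary function $h(u,B)$. Here $u$ is a value, $B$ is a set of at most $k$ pairs (processor, value), and $h(u,\emptyset)=u$. Suppose that a cell holding $u$ receives the set $W$ of writes. If $|W|\le k$, it takes the value $h(u,W)$. Otherwise it takes the value $h(u,B)$ for an adversarially chosen $B\subseteq W$ with $|B|\le k$.

Charikar, Ma, and Tan~\cite{CMT20} use inclusion--exclusion over sets of writes to bound the degree when there is no overflow. Below, a truncated inclusion--exclusion formula serves as a signed adversary when there is.

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Define
\[ \kappa_{t,c}(z,v)=\sum_{\substack{A\subseteq P\\ |A|\le k}}\ \prod_{p\in A}w_p(z)\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,
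\mathbf{1}\bigl[h\bigl(z_c,\{(p,v_p(z)):p\in B\}\bigr)=v\bigr]. \]
In the sum over $v$, the set $A=\emptyset$ contributes $1$ and every other $A$ contributes $0$. If there are at most $k$ writers, M\"obius inversion shows that the weights are concentrated on the prescribed value. If there are more, only legal outcomes have nonzero weight. Fact~\ref{fact:mass} and Theorem~\ref{thm:degree} do not depend on which outcomes are legal, so they apply here, and $Q_1=f$.

Each term depends on one cell and at most $k$ processors, so we may take $b_t=ka_t+b_{t-1}$. Since $ka_{t-1}\le b_{t-1}$, we get
\[ b_t=ka_{t-1}+(k+1)b_{t-1}\le(k+2)b_{t-1}. \]
Hence $\deg(f)\le(k+2)^T$.
\end{proof}

\section{Bounded-Error Lower Bound via Stable Families of Executions}

In this section we prove the following bound, and then deduce Theorems~\ref{thm:rand} and~\ref{thm:prescient}.

\begin{theorem}\label{thm:sens}
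If a randomized $\robust$ PRAM computes a nonconstant $f:\zo^n\to\zo$ in $T$ steps with error $1/3$, then $T\ge\frac13\log^* s(f)-1$.
\end{theorem}

\subsection{A Method for Resolving Conflicts Consistently}

We will resolve conflicts in many related executions at once. The next lemma lets us do so in a way that ignores any perturbation which never forces a change.

\begin{lemma}[Consistent selection]\label{lem:select}
Let $\Sigma$ be a finite set, and let $\Lambda(S)\subseteq V$ be nonempty for each $S\subseteq\Sigma$. One can choose $\val(S)\in\Lambda(S)$ for all $S$ so that the following holds. If $S\subseteq\Sigma$ and $\sigma\in\Sigma$ satisfy
\[ \val(R)\in\Lambda(R\cup\{\sigma\})\quad\text{for all }R\subseteq S, \]
then $\val(S\cup\{\sigma\})=\val(S)$.
\end{lemma}

\begin{proof}
Fix orders on $\Sigma$ and $V$. We define $\val(S)$ by induction on $|S|$. Call $\tau\in S$ \emph{removable from $S$} if $\val(R)\in\Lambda(R\cup\{\tau\})$ for all $R\subseteq S\setminus\{\tau\}$. If $S$ has a removable element, let $\tau_0$ be the first one and put $\val(S)=\val(S\setminus\{\tau_0\})$. This lies in $\Lambda(S)$, as we see by taking $R=S\setminus\{\tau_0\}$. Otherwise let $\val(S)$ be the first element of $\Lambda(S)$.

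We show by induction on $|S|$ that $\val(S)=\val(S\setminus\{\tau\})$ for \emph{every} $\tau$ removable from $S$. Suppose $\tau\ne\tau_0$. Then $\tau$ is removable from $S\setminus\{\tau_0\}$, and $\tau_0$ is removable from $S\setminus\{\tau\}$. Therefore
\[ \val(S)=\val(S\setminus\{\tau_0\})=\val(S\setminus\{\tau_0,\tau\})=\val(S\setminus\{\tau\}). \]
The lemma is trivial if $\sigma\in S$. If $\sigma\notin S$, its hypothesis says that $\sigma$ is removable from $S\cup\{\sigma\}$.
\end{proof}

\subsection{Fast Randomized Algorithms Are Insensitive to Random Perturbations}

Fix a randomized $T$-step machine. Put $k_T=16$, and for $t=T,\dots,1$ put
\begin{equation}\label{eq:params}
L_t=3k_t2^{k_t},\qquad k_{t-1}=7L_t2^{L_t}.
\end{equation}
Let $I$ be a set of at least $k_0$ input positions.

\begin{definition}[Seeds]
Let $\Sigma_0=I\cup\{\bot\}$. The distribution $\mu_0$ returns $\bot$ with probability $1/2$, and otherwise a uniform element of $I$. For $t\ge1$, let $\Sigma_t$ consist of the nonempty subsets of $\Sigma_{t-1}$ of size at most $2^{L_t}$. The distribution $\mu_t$ picks $j\in\{1,\dots,L_t\}$ uniformly, and returns the set formed by $2^j$ independent samples from $\mu_{t-1}$. Elements of $\Sigma_t$ are called \emph{seeds}.
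\end{definition}

If $S\subseteq\Sigma_t$ with $t\ge1$, then the union $\bigcup S$ of its seeds is a subset of $\Sigma_{t-1}$. The seeds do not depend on the coins of the machine.

\begin{definition}[The family of executions]\label{def:family}
Fix the coins and a base input $y$. For each $t$ and each $S\subseteq\Sigma_t$ we define a tame $t$-step execution $E_t(S)$. Let $E_0(S)$ be the initial configuration on input $y^{S\cap I}$.

For $t\ge1$, run $E_{t-1}(\bigcup S)$ and then the read phase of step $t$. Let $\Lambda_c(S)$ be the set of tame outcomes for cell $c$ if it now has a conflict, and the set containing only its prescribed value otherwise. For each $c$, apply Lemma~\ref{lem:select} to $\Lambda_c$, with orders that do not depend on the coins, to obtain $\val_c$. Complete $E_t(S)$ by giving each cell $c$ the value $\val_c(S)$.
\end{definition}

The key property of this family is the following. We prove it in Section~\ref{sec:stable}.

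\begin{lemma}[Stability]\label{lem:stable}
Fix the coins and $y$. Let $0\le t\le T$, and let $S\subseteq\Sigma_t$ with $|S|\le k_t$. For each processor or cell, the probability over $\sigma\sim\mu_t$ that its final state or value differs between $E_t(S)$ and $E_t(S\cup\{\sigma\})$ is at most $1/k_t$.
\end{lemma}

For $\sigma\in\Sigma_T$, put $S_T=\{\sigma\}$ and $S_{t-1}=\bigcup S_t$, and let $X(\sigma)=S_0\cap I$. Then $E_T(\{\sigma\})$ is an execution on $y^{X(\sigma)}$, while $E_T(\emptyset)$ is an execution on $y$.

\begin{lemma}\label{lem:insensitive}
If the machine computes $f$ with error $1/3$, then for every input $y$,
\[ \Pr_{\sigma\sim\mu_T}\bigl[f(y^{X(\sigma)})\ne f(y)\bigr]\le\frac3{16}. \]
\end{lemma}

\begin{proof}
Fix $\sigma$. The first $t$ steps of $E_T(\{\sigma\})$ form $E_t(S_t)$. The set $S_t$ does not depend on the coins, and Definition~\ref{def:family} constructs $E_t$ from $\rho_1,\dots,\rho_t$ alone. So, as the coins vary, $E_T(\{\sigma\})$ is produced by an online adversary. The same is true of $E_T(\emptyset)$.

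Both executions are therefore correct with probability at least $1/3$ over the coins. If $f(y^{X(\sigma)})\ne f(y)$, their outputs differ whenever both are correct. On the other hand, Lemma~\ref{lem:stable} applied to cell $1$ shows that, for all coins, the outputs differ with probability at most $1/16$ over $\sigma$. Averaging over both $\sigma$ and the coins gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
Suppose that $s(f)\ge k_0$. Choose an input $x$ whose set $I$ of sensitive positions has size $s(f)$. Let $X=X(\sigma)$ with $\sigma\sim\mu_T$, and let $i\in I$ be uniform and independent of $\sigma$.

We can sample $X$ by first choosing all the batch sizes, and then drawing the resulting number $N$ of independent samples from $\mu_0$. Since $k_{t-1}\ge k_t2^{L_t}$, we always have
\[ 1\le N\le\prod_{t=1}^T2^{L_t}\le\frac{k_0}{16}. \]
In particular, $\Pr[i\in X]\le1/16$.

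Apply Lemma~\ref{lem:insensitive} with $y=x$ and with $y=x^{\{i\}}$, and recall that $f(x^{\{i\}})\ne f(x)$. We obtain
\[ \Pr\bigl[f(x^X)\ne f(x)\bigr]\le\frac3{16},\qquad
\Pr\bigl[f(x^{X\cup\{i\}})\ne f(x)\bigr]\ge\frac{13}{16}-\frac1{16}. \]
So the distributions of $X$ and $X\cup\{i\}$ have total variation distance at least $9/16$.

Given $N$, however, these sets are formed by $B$ and $B+1$ independent uniform samples from $I$, respectively, where $B\sim\mathrm{Bin}(N,1/2)$. The binomial distribution is unimodal, so the distance between $B$ and $B+1$ equals $\max_j\Pr[B=j]\le1/2$. This is a contradiction, and hence $s(f)<k_0$.

Finally, since $k_t\ge16$, equation~\eqref{eq:params} gives
\[ k_{t-1}\le2^{2L_t}=2^{6k_t2^{k_t}}\le2^{2^{2^{k_t}}}. \]
Thus $\log^* s(f)\le\log^* k_0\le3T+\log^*16=3T+3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}}\label{sec:stable}

We use induction on $t$. For $t=0$, only a cell $i\in I$ can change, and only if $\sigma=i$. This has probability at most $1/|I|\le1/k_0$.

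Let $t\ge1$, and abbreviate
\[ k=k_t,\qquad L=L_t,\qquad K=k_{t-1},\qquad \eta=\frac{2^L}{K}=\frac1{7L}. \]
For $U\subseteq\Sigma_{t-1}$, consider $E_{t-1}(U)$ followed by the read phase of step $t$. At that point, let $s_p(U)$ be the state of processor $p$, let $u_c(U)$ be the value of cell $c$, and let $W_c(U)$ be the set of processors about to write to $c$. Let $Y_m$ denote the set formed by $m$ independent samples from $\mu_{t-1}$.

\begin{claim}\label{cl:hybrid}
If $|U|+m\le K$, then for every cell $c$ and processor $p$,
\[ \Pr[u_c(U\cup Y_m)\ne u_c(U)]\le\frac mK,\qquad
\Pr[s_p(U\cup Y_m)\ne s_p(U)]\le\frac{2m}K. \]
\end{claim}

\begin{proof}
Add the $m$ samples one at a time. Apply the induction hypothesis to each, conditioned on the earlier ones. It follows that any given processor or cell differs between the ends of $E_{t-1}(U)$ and $E_{t-1}(U\cup Y_m)$ with probability at most $m/K$. This proves the first bound. For the second, let $c'$ be the cell that $p$ reads after $E_{t-1}(U)$. The state $s_p$ can change only if the previous state of $p$ or the value of $c'$ changes.
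\end{proof}

The next claim is the reason for choosing the batch size at random.

\begin{claim}\label{cl:isolation}
If $|U|+2^L\le K$ and $W_c(U)=\emptyset$, then
\[ \Pr_{\sigma\sim\mu_t}\bigl[\,|W_c(U\cup\sigma)|=1\,\bigr]\le\frac2L+6\eta. \]
\end{claim}

\begin{proof}
Let $\alpha_m$ and $\beta_m$ be the probabilities that $W_c(U\cup Y_m)$ has size $0$ and size $1$, respectively. Fix $m\le2^{L-1}$, and let $Y,Y'$ be independent copies of $Y_m$. Their union is distributed as $Y_{2m}$. In a fixed order on $P$, let $q$ be the first member of $W_c(U\cup Y)$ and $q'$ the first member of $W_c(U\cup Y')$, when these sets are nonempty. Consider three bad events:
\begin{enumerate}
\item $q$ exists and $q\notin W_c(U\cup Y\cup Y')$;
\item $q'$ exists and $q'\notin W_c(U\cup Y\cup Y')$;
\item $q$ exists and $q\in W_c(U\cup Y')$.
\end{enumerate}
Condition on $Y$, which fixes $q$. The first event requires $s_q(U\cup Y\cup Y')\ne s_q(U\cup Y)$. Since $q\notin W_c(U)$, the third requires $s_q(U\cup Y')\ne s_q(U)$. By Claim~\ref{cl:hybrid}, each has probability at most $2m/K\le\eta$. The second event is symmetric to the first.

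If no bad event occurs, then those of $q,q'$ that exist are distinct members of $W_c(U\cup Y\cup Y')$. Each exists with probability $1-\alpha_m$, independently of the other. Hence
\[ \alpha_{2m}\le\alpha_m^2+3\eta,\qquad
\alpha_{2m}+\beta_{2m}\le1-(1-\alpha_m)^2+3\eta. \]
Adding the two inequalities gives
\[ \beta_{2m}\le2(\alpha_m-\alpha_{2m})+6\eta. \]
The sum over $m=1,2,4,\dots,2^{L-1}$ telescopes. We obtain $\frac1L\sum_{j=1}^L\beta_{2^j}\le\frac2L+6\eta$, which is the claim.
\end{proof}

\begin{claim}\label{cl:legal}
If $R\subseteq\Sigma_t$ and $|R|\le k$, then for every cell $c$,
\[ \Pr_{\sigma\sim\mu_t}\bigl[\val_c(R)\notin\Lambda_c(R\cup\{\sigma\})\bigr]\le\frac3L. \]
\end{claim}

\begin{proof}
Let $U=\bigcup R$, so that $|U|+2^L\le(k+1)2^L\le K$. By Claim~\ref{cl:hybrid}, passing from $U$ to $U\cup\sigma$ changes $u_c$ with probability at most $\eta$, and changes any given $s_p$ with probability at most $2\eta$.

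Suppose first that some $p\in W_c(U)$ writes the value $\val_c(R)$. If $s_p$ is unchanged, then $p$ still writes this value to $c$. The value then belongs to $\Lambda_c(R\cup\{\sigma\})$, whoever else writes. So the failure probability is at most $2\eta$.

Otherwise $\val_c(R)=u_c(U)$ and $|W_c(U)|\ne1$. This value remains available as long as $u_c$ is unchanged and $|W_c(U\cup\sigma)|\ne1$. If $|W_c(U)|\ge2$, it suffices that $u_c$ and the states of two fixed writers are unchanged, so the failure probability is at most $5\eta$. If $W_c(U)=\emptyset$, then by Claim~\ref{cl:isolation} it is at most $\eta+2/L+6\eta=3/L$.
\end{proof}

We now complete the induction. Let $S\subseteq\Sigma_t$ with $|S|\le k$. The final state of processor $p$ in $E_t(S)$ is $s_p(\bigcup S)$. By Claim~\ref{cl:hybrid}, it changes with probability at most $2\eta\le1/k$.

For a cell $c$, apply Claim~\ref{cl:legal} to each of the at most $2^k$ subsets $R\subseteq S$. Except with probability $2^k\cdot3/L=1/k$, we have $\val_c(R)\in\Lambda_c(R\cup\{\sigma\})$ for all of them. In that case Lemma~\ref{lem:select} gives $\val_c(S\cup\{\sigma\})=\val_c(S)$. \qed

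\subsection{Randomized Time Complexity of OR}

It remains to match the lower bounds. An almost-constant-time algorithm for OR appears in~\cite{FIKKK96}, and we claim no novelty for the upper bounds. For completeness we derive them by the subsampling idea of Valiant and Vazirani~\cite{VV86}. We interpret every nonzero value in a cell as the bit $1$.

\begin{lemma}\label{lem:reduce}
Let $m\ge2$ bits be stored in memory. In one step, a randomized $\robust$ PRAM can produce $O(\log^2m)$ bits with the following property. Except with probability $1/m$ over the coins of that step, the new bits have the same OR as the old ones, however the conflicts are resolved.
\end{lemma}

\begin{proof}
For each $j\in\{1,\dots,\lceil\log m\rceil+1\}$, take $\lceil8\ln m\rceil$ unused cells. For each such cell and each old bit, a processor reads the bit. If the bit is $1$, the processor writes $1$ to the cell with probability $2^{-j}$, independently of all others.

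If all old bits are $0$, nothing is written. Suppose that $w\ge1$ of them are $1$, and take $j=\lceil\log w\rceil+1$. Then $\lambda=w2^{-j}$ lies in $(1/4,1/2]$. Each cell for this $j$ has exactly one writer with probability at least $\lambda(1-\lambda)\ge1/8$. So, except with probability $(7/8)^{8\ln m}\le1/m$, some cell has exactly one writer and holds $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Simon~\cite{Sim83} proved that a function depending on $n$ variables has $s(f)=\Omega(\log n)$. The lower bound now follows from Theorem~\ref{thm:sens}.

For the upper bound, fix a constant $m_0\ge6$ such that Lemma~\ref{lem:reduce} at least halves the number of bits whenever $m>m_0$. Apply the lemma repeatedly, with fresh coins, until at most $m_0$ bits remain. This takes $O(\log^* n)$ steps. One processor then reads the remaining bits and writes their OR to cell $1$. Against an online adversary, the coins of each step are independent of the bits entering that step. The total error is therefore at most $2/m_0\le1/3$.
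\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescient}]
For the upper bound, apply Lemma~\ref{lem:reduce} once, and then compute the OR of $O(\log^2n)$ bits deterministically.

For the lower bound, take a $T$-step machine with error $1/3$ against prescient adversaries. For each $x$, with probability at least $2/3$ over the coins, all tame executions on $x$ are correct. Applying Lemma~\ref{lem:basic} to each choice of coins gives a random real polynomial $Q$ of degree at most $F_{2T+1}$ such that
\[ \Pr[Q(x)=\OR_n(x)]\ge2/3\quad\text{for every }x\in\zo^n. \]
Harsha and Srinivasan~\cite{HS19} showed that every such random polynomial has degree $\Omega\bigl(\sqrt{\log n}/(\log\log n)^{3/2}\bigr)$. Hence $T=\Omega(\log\log n)$.
\end{proof}

\end{document}
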